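\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A stochastic Trotter--Kato theorem with optimal norms]{A Trotter--Kato theorem with optimal norms for semilinear stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence of mild solutions of
$$dX(t)=[AX(t)+F(t,X(t))]\,dt+G(t,X(t))\,dW_H(t),\qquad X(0)=\xi,$$
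when all data are approximated, the operators being uniformly sectorial and the nonlinearities uniformly Lipschitz. The state space $E$ may be a UMD space or an $L^1$-space. For autonomous equations with initial values converging in $L^p(\Omega;E)$, $0\le p<\infty$, we obtain convergence of $X(t)-e^{tA}\xi$ in $L^p(\Omega;B^{1/2}_{\Phi_2,\infty}(0,T;E))$. Thus no moments are lost, and the regularity in time is that of Brownian motion. Our conditions on the coefficients are necessary as well as sufficient. We also treat random, time-dependent coefficients, and give an application to parabolic SPDEs with $G$-convergent coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the response of the mild solution of
\begin{equation}\label{SCP}\tag{SCP}
\left\{\begin{aligned}
dX(t)&=[AX(t)+F(t,X(t))]\,dt+G(t,X(t))\,dW_H(t),\quad t\in[0,T],\\
X(0)&=\xi,
\end{aligned}\right.
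\end{equation}
to a simultaneous perturbation of $A$, $F$, $G$ and $\xi$. Here $A$ generates an analytic $C_0$-semigroup $S$ on a Banach space $E$, and $W_H$ is a cylindrical Brownian motion in a Hilbert space $H$.

Kunze and van Neerven \cite{KvN1} treated this question in UMD spaces of type $\tau$. Let the operators $A_n$ be uniformly sectorial with strong resolvent limit $A$, let $F_n$ and $G_n$ satisfy uniform Lipschitz conditions and tend to $F$ and $G$ pointwise, and let $\xi_n\to\xi$ in $L^p(\Omega;E)$, where $\frac1p<1-\frac1\tau$. Their Theorems 4.3 and 4.7 give convergence of the solutions $X_n$ in $L^q(\Omega;C([0,T];E))$, and of the compensated solutions $Y_n=X_n-S_n(\cdot)\xi_n$ in $L^q(\Omega;C^\lambda([0,T];E))$, for $1\le q<p$ and $\lambda<\frac12-\frac1p$.

Our main abstract results are Theorems \ref{t.main} and \ref{t.converse}. Under weaker hypotheses on $E$ and on the coefficients, we show that one may take $q=p$ for every $0\le p<\infty$, and that $h^\lambda$ may be replaced by any modulus of larger order than L\'evy's modulus $(h\log(e/h))^{1/2}$. For autonomous equations we reach the endpoint: the $Y_n$ converge in the Besov--Orlicz space $B^{1/2}_{\Phi_2,\infty}$, $\Phi_2(x)=e^{x^2}-1$. This is the path space found by Ciesielski \cite{Cie} for Brownian motion, and its norm dominates L\'evy's modulus. For such equations we also determine exactly which approximations give convergence at the endpoint, and which give convergence below it.

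Simultaneous approximation of the data in UMD spaces of type $2$ goes back to Brze\'zniak \cite{Brz}. The results of \cite{KvN1} were extended in \cite{KvN2} to locally Lipschitz coefficients and fractional domain spaces, and in \cite{GLW} to discrete-to-continuum limits. Convergence without loss of moments was obtained by Marinelli, Di Persio and Ziglio \cite{MDZ} in Hilbert spaces, for $p\ge2$ and the supremum norm. Cox and Hausenblas \cite{CH} obtained it, with rates, for $p>2$ and $\lambda<\frac12-\frac1p$ when the resolvents converge in an operator norm. We do not consider rates, fractional domain spaces or locally Lipschitz coefficients here. Closest to our endpoint result is the work of Ondrej\'at and Veraar \cite{OV}. For a fixed $A$ on a $2$-smooth space they proved that stochastic convolutions belong to $B^{1/2}_{\Phi_2,\infty}$ and depend continuously on the integrand, and they asked for an extension to UMD spaces. Theorem \ref{t.integral} and Proposition \ref{p.conv} provide one.

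As an application we consider, on a nonempty bounded open set $\OO\subseteq\R^d$ with Dirichlet boundary conditions, the equations
$$
du_n=[\mathcal A_nu_n+f_n(u_n)]\,dt+\sum_{k\ge1}g_{k,n}(u_n)\,dW_k,\qquad u_n(0)=\xi_n .
$$
Here $\mathcal A_nu=\operatorname{div}(\mathbf a_n\nabla u)+\mathbf b_n\cdot\nabla u$ has real measurable coefficients, the $W_k$ are independent Brownian motions, and $g_n=(g_{k,n})_{k\ge1}$ maps $\R$ to $\ell^2$. The index $n$ ranges over $\mathbb N\cup\{\infty\}$, and we omit it when $n=\infty$.

\begin{thm}\label{t.spde}
Let $1\le r<\infty$. Suppose that there are $\kappa,C>0$ such that, for all $n$,
\begin{enumerate}
\item[\rm(i)] $\mathbf a_n\mathbf x\cdot\mathbf x\ge\kappa|\mathbf x|^2$ for all $\mathbf x\in\R^d$, and $\|\mathbf a_n\|_\infty+\|\mathbf b_n\|_\infty\le C$;
\item[\rm(ii)] $|f_n(0)|+\|g_n(0)\|_{\ell^2}+\|f_n\|_{\rm Lip}+\|g_n\|_{\rm Lip}\le C$.
\end{enumerate}
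Then the following assertions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\mathcal A_n\to\mathcal A$ in the strong resolvent sense on $L^2(\OO)$, and $f_n\to f$ and $g_n\to g$ pointwise.
\item[\rm(b)] Whenever $\xi_n=\xi\in L^r(\OO)$ is deterministic, $u_n\to u$ and $u_n-S_n(\cdot)\xi\to u-S(\cdot)\xi$ in probability in $C([0,T];L^r(\OO))$.
\item[\rm(c)] Whenever $0\le p<\infty$ and $\xi_n\to\xi$ in $L^p(\Omega,\F_0;L^r(\OO))$, we have $u_n\to u$ in $L^p(\Omega;C([0,T];L^r(\OO)))$ and
$$u_n-S_n(\cdot)\xi_n\to u-S(\cdot)\xi\quad\text{in }L^p\big(\Omega;B^{1/2}_{\Phi_2,\infty}(0,T;L^r(\OO))\big).$$
\end{enumerate}
The resolvent condition in {\rm(a)} holds if $\mathbf b_n\to\mathbf b$ almost everywhere and $\mathbf a_n$ $G$-converges to $\mathbf a$, in particular if $\mathbf a_n\to\mathbf a$ almost everywhere.
\end{thm}

This contains \cite[Theorem 1.1]{KvN1}, which deals with $1<r<\infty$, symmetric and almost everywhere convergent $\mathbf a_n$, finitely many Brownian motions, and the norms of $C^\lambda$ with $\lambda<\frac12$. The theorem is false for $r=\infty$, and L\'evy's modulus cannot be improved; see Section \ref{ss.sharp}.

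Section \ref{s.paths} contains the deterministic estimates. In Section \ref{s.see} we estimate stochastic integrals and solve \eqref{SCP}. The abstract results are proved in Section \ref{s.dep}, and Theorem \ref{t.spde} in Section \ref{s.app}.

All spaces are real, $E$ and $H$ are separable, and the filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions. By scaling we take $T=1$. As some of our path spaces $\mathcal X$ are not separable, convergence in $L^p(\Omega;\mathcal X)$ means that the $\mathcal X$-norms of the differences tend to $0$ in $L^p(\Omega)$; for $p=0$ this is convergence in probability. Constants implicit in $\lesssim$ never depend on $n$.

\section{$\g$-Radonifying operators and spaces of paths}\label{s.paths}

For an interval $I$ we abbreviate $\g(I)=\g(L^2(I;H),E)$, and we identify a function $\Phi:I\to\mathscr L(H,E)$ with the operator it represents. The same notation, with $H=\R$, is used for $E$-valued functions. For scalar functions $b,u$ and operators $P\in\mathscr L(E)$, $Q\in\g(H,E)$ one has
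$$\|bP\Phi\|_{\g(I)}\le\|b\|_\infty\|P\|\,\|\Phi\|_{\g(I)},\qquad \|u\otimes Q\|_{\g(I)}=\|u\|_{L^2(I)}\|Q\|_{\g(H,E)};$$
see \cite[Chapter 9]{HNVW}. Finite rank operators are dense in $\g(I)$. Hence $P_n\Phi\to P\Phi$ in $\g(I)$ if $P_n\to P$ strongly, and the translates of $\Phi$ and the functions $\one_{(a,b)}\Phi$ depend continuously on their parameters in the $\g$-norm.

Our substitute for the norm of $L^\infty$ is the Morrey type norm
$$\|\Phi\|_{\M_t}:=\sup_{I\subseteq(0,t)}|I|^{-1/2}\|\Phi\|_{\g(I)},\qquad \|\Phi\|_\M:=\|\Phi\|_{\M_1},$$
where the supremum is over intervals. We write $\M$ for the space on which it is finite. The function $t\mapsto\|\Phi\|_{\M_t}=\|\one_{(0,t)}\Phi\|_\M$ is nondecreasing and left-continuous. For $E$-valued $\phi$, Lebesgue's differentiation theorem gives $\|\phi\|_\infty\le\|\phi\|_\M$. If $E$ has type $2$, then $L^\infty(0,1;\g(H,E))$ embeds into $\M$.

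Let $\M_0$ be the closure in $\M$ of the functions whose values all map $H$ into one finite-dimensional subspace of $E$. It contains the step functions with values in $\g(H,E)$ and is stable under multiplication by indicators. By density,
\begin{equation}\label{e.M0}
\Phi\in\M_0\ \text{ and }\ P_n\to P\text{ strongly}\quad\Longrightarrow\quad\|P_n\Phi-P\Phi\|_\M\to0 .
\end{equation}

Let $C_0$ be the space of continuous $f:[0,1]\to E$ with $f(0)=0$, extended by zero to the negative axis, and put $\Delta_hf=f-f(\cdot-h)$. Let $\nu$ be one of the norms $\|\cdot\|_\infty$, $\|\cdot\|_\M$ and
$$\|f\|_{\exp}:=\inf\Big\{c>0:\int_0^1\exp(\|f(t)\|^2/c^2)\,dt\le2\Big\}.$$
Right translations are contractive on $C_0$ for each of them, and $\|f\|_{L^2}\le\|f\|_{\exp}\le2\|f\|_\infty$. For $0<\theta<1$ put $[f]_{\nu,\theta}=\sup_{0<h\le1}h^{-\theta}\nu(\Delta_hf)$. We write
$$\|f\|_{C^\theta}=[f]_{\infty,\theta},\quad\|f\|_\B=[f]_{\exp,1/2},\quad[f]_*=[f]_{\M,1/4},\quad\tn f=\|f\|_\B+[f]_* .$$
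Since $\Delta_hf=f$ on $[0,h]$, we have $\|f\|_{\M_h}\le h^{1/4}[f]_*$. Binary expansion of $h$ shows that, up to a constant depending on $\theta$, the supremum defining $[f]_{\nu,\theta}$ may be restricted to $h=2^{-j}$, $j\ge0$.

On $C_0$, the norm $\|\cdot\|_\B$ is equivalent to that of $B^{1/2}_{\Phi_2,\infty}(0,1;E)$, and
\begin{equation}\label{e.levy}
\|\Delta_hf\|_\infty\lesssim\ell(h)\|f\|_\B,\qquad\ell(h):=(h\log(e/h))^{1/2};
\end{equation}
see \cite[Section 2]{OV}. For nondecreasing $\varrho:(0,1]\to(0,\infty)$ we put $\|f\|_{C^\varrho}=\sup_h\|\Delta_hf\|_\infty/\varrho(h)$.

Fix a countable dense set $E_0\subseteq E$, and let $\mathscr S$ be the closure in $\M$ of the $E_0$-valued step functions. This is a linear space. We write $\I f(t)=\int_0^tf(s)\,ds$.

\begin{lem}\label{l.basic}
\begin{enumerate}
\item For $f\in L^\infty(0,1;E)$ we have $\tn{\I f}\lesssim\|f\|_\infty$. Moreover $C^1([0,1];E)$ embeds continuously into $\mathscr S$.
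\item If $f\in C_0$ and $[f]_*<\infty$, then $f\in\mathscr S$ and
$$\|f\|_\M\le\delta^{1/4}[f]_*+3\delta^{-1}\|f\|_\infty,\qquad0<\delta\le1.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I_s\subseteq(s,s+h)$ be intervals depending measurably on $s$, with $h\le1$. By the Cauchy--Schwarz inequality,
$$\Big\|\int_0^1\one_{I_s}\otimes f(s)\,ds\Big\|_{\g(I)}\le\|f\|_\infty\int_\R|I\cap(s,s+h)|^{1/2}ds\le\|f\|_\infty(2h|I|)^{1/2}.$$
The choice $I_s=(s,s+h)$ gives $\|\Delta_h\I f\|_\M\le\sqrt{2h}\,\|f\|_\infty$, and the bound for $\|\I f\|_\B$ is clear. Taking $h=1$ we get $\|\phi\|_\M\le\|\phi(0)\|+\sqrt2\|\phi'\|_\infty$ for $\phi\in C^1$. The choice $I_s=(s,h\lceil s/h\rceil)$, $f=\phi'$ shows that $\phi(h\lfloor\cdot/h\rfloor)\to\phi$ in $\M$ as $h\downarrow0$.

(2) The average $f_\delta=\delta^{-1}\int_0^\delta f(\cdot-r)\,dr$ satisfies $\|f-f_\delta\|_\M\le\delta^{1/4}[f]_*$ and $f_\delta'=\delta^{-1}\Delta_\delta f$. Now apply (1).
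\end{proof}

We make the following assumption on $A$.
\begin{enumerate}
\item[(A)] $A$ generates an analytic $C_0$-semigroup $S$, and $\|S(t)\|+t\|AS(t)\|\le C_A$ for $0<t\le2$.
\end{enumerate}
Put $\mu_0=1+\log C_A$. The operators $J=\mu R(\mu,A)$, $\mu\ge\mu_0$, are uniformly bounded and tend strongly to the identity as $\mu\to\infty$. For H\"older continuous $f\in C_0$ we define
\begin{equation}\label{e.K}
Kf:=S(1)f-\int_0^1AS(r)\Delta_rf\,dr\in C_0 .
\end{equation}
This is the mild solution of $dy=Ay\,dt+df$, integrated by parts. Such formulas are used for stochastic convolutions in \cite{PV,OV}, and part (2) of the next lemma is a variant of the classical maximal H\"older regularity theorem \cite{Sin}.

\begin{lem}\label{l.K}
Assume {\rm(A)}. The following hold, with constants depending on $A$ only through $C_A$.
\begin{enumerate}
\item For $x\in E$ we have $\|S(\cdot)x\|_\M\lesssim\|x\|$, $S(\cdot)x\in\mathscr S$, and $\|S(\cdot)x-x\|_{\M_h}\to0$ as $h\downarrow0$.
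\item $K$ is bounded for each of the norms $\|\cdot\|_{C^\theta}$, $\|\cdot\|_\B$ and $[\,\cdot\,]_*$.
\item For $f\in L^\infty(0,1;E)$ we have $S*f=K\I f$, and hence $\|S*f\|_{C^{3/4}}\lesssim\|f\|_\infty$. For H\"older continuous $z\in C_0$,
\begin{equation}\label{e.KJ}
JKz=KJz=Jz+S*(AJz).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $I=(a,b)$ we have $S(\cdot)x=S(b)x-\int_a^b\one_{(a,r)}\otimes AS(r)x\,dr$. Therefore
$$\|S(\cdot)x\|_{\g(I)}\le C_A\Big(|I|^{1/2}+\int_a^b\frac{(r-a)^{1/2}}r\,dr\Big)\|x\|\le3C_A|I|^{1/2}\|x\|.$$
The other two assertions follow from Lemma \ref{l.basic}(1) for $x\in\mathsf D(A)$, and by density for all $x$.

(2) Let $[f]_{\nu,\theta}\le1$, so that $\nu(\Delta_rf)\le r^\theta$ for all $r>0$. For $r\ge h$ we insert the identity $\Delta_h\Delta_r=\Delta_h+\Delta_r-\Delta_{r+h}$ into \eqref{e.K}. This gives
\begin{align*}
\Delta_hKf={}&S(h)\Delta_hf-\int_0^hAS(r)\Delta_h\Delta_rf\,dr-\int_h^{2h}AS(r)\Delta_rf\,dr\\
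&+\int_1^{1+h}AS(r)\Delta_rf\,dr+\int_{2h}^{1+h}[AS(r-h)-AS(r)]\Delta_rf\,dr .
\end{align*}
We have $\nu(\Delta_h\Delta_rf)\le2r^\theta$. Since $A^2S(r)=(AS(r/2))^2$, we also have $\|AS(r-h)-AS(r)\|\lesssim hr^{-2}$ for $r\ge2h$. By Minkowski's inequality each of the five terms has $\nu$-norm $\lesssim h^\theta$.

(3) For $0<s<t\le1$,
\begin{equation}\label{e.kernel}
S(t-s)=S(1)-\int_0^1\one_{(t-r,t)}(s)AS(r)\,dr ,
\end{equation}
so $S*f=K\I f$ by Fubini's theorem. For \eqref{e.KJ}, note that $AJ$ is bounded, so that the two terms of $\Delta_rJz$ in \eqref{e.K} may be integrated separately.
\end{proof}

\section{Semilinear stochastic evolution equations}\label{s.see}

We write $\Phi\cdot W(t)=\int_0^t\Phi\,dW_H$. From now on the only assumption on $E$ is a one-sided Burkholder inequality.
\begin{enumerate}
\item[(D)] For each $2\le q<\infty$ there is a constant $c_q$ such that all adapted finite rank step processes $\Phi$ satisfy
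$$\|\Phi\cdot W\|_{L^q(\Omega;C([0,1];E))}\le c_q\|\Phi\|_{L^q(\Omega;\g(0,1))}.$$
\end{enumerate}
This holds in UMD spaces \cite{NVW07}, and more generally in spaces satisfying the decoupling inequality, which include $L^1$ \cite[Sections 4 and 5]{CV}. As in these references, the integral and the inequality extend by density and stopping to all measurable adapted processes with paths in $\g(0,1)$. The integral is local and commutes with stopping.

\begin{thm}\label{t.integral}
Assume {\rm(D)}, and let $\Phi$ be adapted with paths in $\M$. There is a constant $C$, depending only on $c_2$, such that
$$\|\Phi\cdot W\|_{L^p(\Omega;\B)}\le C\sqrt p\,\|\Phi\|_{L^p(\Omega;\M)},\qquad1\le p<\infty .$$
Moreover, $\E\tn{\Phi\cdot W}^p\lesssim\E\|\Phi\|_\M^p$ for every $0<p<\infty$.
\end{thm}

The corresponding estimate for $2$-smooth spaces in \cite[Theorem 3.2]{OV} has an additional logarithm in the moment on the right-hand side. It rests on a Burkholder inequality with constant of order $\sqrt q$, which (D) does not provide. We recover Gaussian tails by a John--Nirenberg argument instead; the underlying principle is that of L\^e \cite[Section 3]{Le}.

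The proof is divided into three lemmas. In all of them we assume that
\begin{equation}\label{e.norm}
\|\Phi\|_\M\le1\ \text{ almost surely},\qquad\Phi=0\ \text{ on }(0,\sigma],
\end{equation}
where $\sigma\le1$ is a stopping time. We extend $\Phi$ by zero beyond time $1$ and put $Z=\Phi\cdot W$. Note that $Z=0$ on $\{\sigma=1\}$.

\begin{lem}\label{l.gauss}
There is $c>0$, depending only on $c_2$, such that for all bounded stopping times $\rho$ and all $h>0$,
$$\E\Big[\exp\Big(\frac1{ch}\sup_{0\le r\le h}\|Z(\rho+r)-Z(\rho)\|^2\Big)\Bigm|\F_\rho\Big]\le2 .$$
\end{lem}

\begin{proof}
Fix an integer $N\ge1$ and let $a=c_2(8h/N)^{1/2}$. Put $\rho_0=\rho$ and
$$\rho_i=(\rho_{i-1}+h/N)\wedge\inf\{t\ge\rho_{i-1}:\|Z(t)-Z(\rho_{i-1})\|\ge a\}.$$
Call the $i$th step short if $\rho_i<\rho_{i-1}+h/N$. For $\Gamma\in\F_{\rho_{i-1}}$, the process $\one_\Gamma\one_{(\rho_{i-1},\rho_{i-1}+h/N]}\Phi$ has $\g$-norm at most $\one_\Gamma(h/N)^{1/2}$. By (D) and Chebyshev's inequality, the $i$th step is short with probability at most $1/8$, conditionally on $\F_{\rho_{i-1}}$.

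On $[\rho,\rho_{2N}]$ we have $\|Z-Z(\rho)\|\le2Na\le6c_2\sqrt{Nh}$. Moreover $\rho_{2N}\ge\rho+h$, unless at least $N$ of the first $2N$ steps are short. Hence
$$\P\Big(\sup_{0\le r\le h}\|Z(\rho+r)-Z(\rho)\|^2>36c_2^2Nh\Bigm|\F_\rho\Big)\le\binom{2N}N8^{-N}\le2^{-N}.$$
Summation over $N$ gives the assertion with $c=288c_2^2$.
\end{proof}

The averaging argument in the next proof is adapted from \cite{OV}.

\begin{lem}\label{l.B}
For $q\ge1$ we have $\E\|Z\|_\B^q\le(C\sqrt q)^q\,\P(\sigma<1)$, where $C$ depends only on $c_2$.
\end{lem}

\begin{proof}
Put $\mathscr G_t=\F_{t\vee\sigma}$, and for $h=2^{-j}$ let
$$\eta_j(t)=\exp\big(\|\Delta_hZ(t)\|^2/(2ch)\big),\qquad\zeta_j=\int_0^1\eta_j(t)\,dt .$$
Since $Z(t)=Z(t\vee\sigma)$, Lemma \ref{l.gauss} gives $\E[\eta_j(t)^2\mid\mathscr G_{t-h}]\le2$. Fix $u\in(0,1)$ and put $t_m=(m+u)h$ for $0\le m<2^j$. The variables $d_m=\eta_j(t_m)-\E[\eta_j(t_m)\mid\mathscr G_{t_m-h}]$ are martingale differences, and
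$$h\sum_m\eta_j(t_m)\le\sqrt2+h\sum_md_m,\qquad\E\Big[\Big(h\sum_md_m\Big)^2\Bigm|\F_\sigma\Big]\le2h .$$
Averaging over $u$ yields $\E[(\zeta_j-\sqrt2)_+^2\mid\F_\sigma]\le2^{1-j}$. Thus $\zeta:=\max\{2,\sup_j\zeta_j\}$ satisfies $\E[\zeta^2\mid\F_\sigma]\le16$.

With $\vartheta=1/\log_2\zeta\le1$, Jensen's inequality gives $\int_0^1\eta_j^\vartheta\,dt\le\zeta^\vartheta=2$. This says that $\|\Delta_hZ\|_{\exp}^2\le2ch\log_2\zeta$ for all $h=2^{-j}$. Hence $\|Z\|_\B^2\lesssim\one_{\{\sigma<1\}}\log\zeta$. To finish, use $(\log\zeta)^{q/2}\le(q/4)^{q/2}\zeta^2$ and condition on $\F_\sigma$.
\end{proof}

The next lemma allows us to dispense with any assumption on the type of $E$. Its first step is a $\g$-Fubini argument in the spirit of \cite[Proposition 4.5]{NVW08}.

\begin{lem}\label{l.star}
For every $q>0$ we have $\E[Z]_*^q\lesssim\P(\sigma<1)$.
\end{lem}

\begin{proof}
By H\"older's inequality we may assume that $q>8$.

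{\it Step 1} -- Let $I=(a,b)\subseteq(0,1)$. Let either $V=\Delta_hZ$ and $\delta=h\le|I|$, or $V=Z-Z(a)$ and $\delta=|I|$. In both cases, for $t\in I$,
$$V(t)=\int_{I'}\one_{I_s}(t)\Phi(s)\,dW_H(s).$$
Here $I'$ is an interval with $|I'|\le2|I|$, and the $I_s\subseteq I$ are intervals of length at most $\delta$. We claim that, for any adapted $\Phi\in L^q(\Omega;\g(0,1))$,
\begin{equation}\label{e.fub}
\|V\|_{L^q(\Omega;\g(I))}\lesssim\delta^{3/8}\|\Phi\|_{L^q(\Omega;\g(I'))}.
\end{equation}
By density it suffices to consider finite rank step processes. Let $\beta$ be a real Brownian motion on a second probability space, with expectation $\E'$. Let $(e_i)$ be an orthonormal basis of $L^2(I)$, and put
$$\g_i=\int_Ie_i\,d\beta,\qquad k(s)=\int_{I_s}d\beta,\qquad k_m(s)=\sum_{i\le m}\g_i\int_{I_s}e_i\,dt .$$
Then $\|k\|_\infty\le\delta^{3/8}\|\beta\|_{C^{3/8}}$ and $k_m(s)=\E'[k(s)\mid\g_1,\dots,\g_m]$, so $\E'\|k_m\|_\infty^q\lesssim\delta^{3q/8}$. By the stochastic Fubini theorem,
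$$\sum_{i\le m}\g_i\int_Ie_iV\,dt=\int_{I'}k_m\Phi\,dW_H.$$
Applying Fatou's lemma, Jensen's inequality and (D), we get
$$\E\|V\|_{\g(I)}^q\le\liminf_m\E'\E\Big\|\int_{I'}k_m\Phi\,dW_H\Big\|^q\le c_q^q\sup_m\E'\|k_m\|_\infty^q\;\E\|\Phi\|_{\g(I')}^q ,$$
which proves \eqref{e.fub}.

{\it Step 2} -- Let $\Theta$ be the supremum of the quantities
$$|I|^{-3/4}\|Z-Z(a)\|_{\g(I)}\quad\text{and}\quad h^{-1/4}|I|^{-1/2}\|\Delta_hZ\|_{\g(I)}$$
over all dyadic intervals $I=(a,b)$ and all dyadic $h\le|I|$. At most $2^{j+2}$ of them have $\delta=2^{-j}$. By \eqref{e.fub} and \eqref{e.norm}, therefore,
$$\E\Theta^q\lesssim\sum_{j\ge0}2^j2^{-jq/8}\,\P(\sigma<1)\lesssim\P(\sigma<1).$$
If $I$ and $h$ are dyadic and $|I|<h$, then $I-h$ is dyadic or lies in the negative axis. Hence, by \eqref{e.levy},
$$\|\Delta_hZ\|_{\g(I)}\le|I|^{1/2}\|\Delta_hZ(a)\|+2\Theta|I|^{3/4}\lesssim h^{1/4}|I|^{1/2}(\|Z\|_\B+\Theta).$$
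Every interval is covered by two dyadic intervals of at most twice its length. It follows that $[Z]_*\lesssim\|Z\|_\B+\Theta$, and Lemma \ref{l.B} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.integral}]
Let $\mathcal N(\Phi)$ stand for $\|\Phi\cdot W\|_\B$ or for $[\Phi\cdot W]_*$. By the lemmas, \eqref{e.norm} implies $\E\mathcal N(\Phi)^{2p}\le C_p^{2p}\P(\sigma<1)$. In the first case $C_p\le C\sqrt p$ for $p\ge1$.

For general $\Phi$ and $k\in\mathbb Z$ put
$$\sigma_k=1\wedge\inf\{t:\|\Phi\|_{\M_t}>2^k\},\qquad\Phi_k=\one_{(\sigma_{k-1},\sigma_k]}\Phi .$$
By left-continuity, $\|\one_{(0,\sigma_k]}\Phi\|_\M\le2^k$. In particular $\mathcal N(\one_{(0,\sigma_k]}\Phi)\to0$ in probability as $k\to-\infty$. Also, $\sigma_{k-1}=1$ unless $\|\Phi\|_\M>2^{k-1}$. Therefore
$$\mathcal N(\Phi)\le\sum_{2^{k-1}<\|\Phi\|_\M}\mathcal N(\Phi_k)\le5\|\Phi\|_\M^{1/2}\,U,\qquad U:=\sup_k2^{-k/2}\mathcal N(\Phi_k).$$
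Since $2^{-k}\Phi_k$ satisfies \eqref{e.norm} with $\sigma=\sigma_{k-1}$,
$$\E U^{2p}\le C_p^{2p}\sum_k2^{kp}\,\P(\|\Phi\|_\M>2^{k-1})\le\frac{2^pC_p^{2p}}{1-2^{-p}}\,\E\|\Phi\|_\M^p .$$
Both assertions now follow from the Cauchy--Schwarz inequality.
\end{proof}

We write $S\diamond\Phi(t)=\int_0^tS(t-s)\Phi(s)\,dW_H(s)$.

\begin{prop}\label{p.conv}
Assume {\rm(D)} and {\rm(A)}. Let $f$ and $\Phi$ be adapted, with paths in $L^\infty(0,1;E)$ and $\M$ respectively. Then $S\diamond\Phi$ is well defined, $K(\Phi\cdot W)$ is a continuous version of it, and for $0<p<\infty$,
$$\E\tn{S*f+S\diamond\Phi}^p\lesssim\E\|f\|_\infty^p+\E\|\Phi\|_\M^p .$$
\end{prop}

\begin{proof}
By stopping we may assume, for the first two assertions, that $\|\Phi\|_\M$ is bounded. By \eqref{e.kernel},
$$\one_{(0,t)}S(t-\cdot)\Phi=S(1)\one_{(0,t)}\Phi-\int_0^1AS(r)\one_{(t-r,t)}\Phi\,dr .$$
The integrand has $\g$-norm at most $C_Ar^{-1/2}\|\Phi\|_\M$, so this is a Bochner integral in $L^2(\Omega;\g(0,1))$. Taking stochastic integrals gives $S\diamond\Phi(t)=K(\Phi\cdot W)(t)$. The estimate follows from Theorem \ref{t.integral} and Lemmas \ref{l.basic} and \ref{l.K}.
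\end{proof}

We turn to the nonlinearities $F:[0,1]\times\Omega\times E\to E$ and $G:[0,1]\times\Omega\times E\to\mathscr L(H,E)$. We assume that $F$ and $Gh$, $h\in H$, are measurable and adapted for fixed $x$, and continuous in $x$. Suppressing $\omega$, we further assume that there is a deterministic constant $L$ such that the following hold.
\begin{enumerate}
\item[(F)] $\|F(t,0)\|\le L$ and $\|F(t,x)-F(t,y)\|\le L\|x-y\|$.
\item[(G)] For all intervals $I\subseteq(0,1)$ and all bounded measurable $E$-valued $\phi,\psi\in\g(I)$, we have $\|G(\cdot,0)\|_{\g(I)}\le L|I|^{1/2}$ and
$$\|G(\cdot,\phi)-G(\cdot,\psi)\|_{\g(I)}\le L\big(\|\phi-\psi\|_{\g(I)}+\|\phi-\psi\|_{L^2(I;E)}\big).$$
\end{enumerate}
Condition (G) is the $\g$-Lipschitz condition of \cite{NVW08,KvN1}, required only for normalized Lebesgue measure on intervals. It implies
\begin{equation}\label{e.GM}
\|G(\cdot,0)\|_\M\le L,\qquad\|G(\cdot,\phi)-G(\cdot,\psi)\|_{\M_t}\le2L\|\phi-\psi\|_{\M_t}.
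\end{equation}

By a \emph{mild solution} we mean a continuous adapted process $X$ with paths in $\M$ such that $X=S(\cdot)\xi+\Lambda X$, where
$$\Lambda\phi:=S*F(\cdot,\phi)+S\diamond G(\cdot,\phi).$$
For $0<p<\infty$ let $\mathcal V^p$ be the complete space of continuous adapted processes for which $\|\phi\|_{p,\M}:=\|\phi\|_{L^p(\Omega;\M)}$ is finite. By Proposition \ref{p.conv} and \eqref{e.GM},
\begin{equation}\label{e.Lambda}
\E\tn{\Lambda\phi}^p\lesssim1+\|\phi\|_{p,\M}^p,\qquad\E\tn{\Lambda\phi-\Lambda\psi}^p\lesssim\|\phi-\psi\|_{p,\M}^p .
\end{equation}

\begin{thm}[Existence and uniqueness]\label{t.exist}
Assume {\rm(D)}, {\rm(A)}, {\rm(F)} and {\rm(G)}. For every $\xi\in L^0(\Omega,\F_0;E)$ there is a unique mild solution $X$. Two solutions agree on the set where their initial values agree. If $\xi\in L^p(\Omega;E)$ with $0<p<\infty$, then $X\in\mathcal V^p$ and
\begin{equation}\label{e.stab}
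\|X-\phi\|_{p,\M}\lesssim\|S(\cdot)\xi+\Lambda\phi-\phi\|_{p,\M},\qquad\phi\in\mathcal V^p .
\end{equation}
The constant depends on $A$, $F$, $G$ only through $C_A$ and $L$.
\end{thm}

\begin{proof}
Fix $N\ge1$, and put $t_j=j/N$ and $m_j(\phi)=(\E\|\phi\|_{\M_{t_j}}^p)^{1/\max\{p,1\}}$. Let $U=\Lambda\phi-\Lambda\psi$. From $U=U(\cdot-1/N)+\Delta_{1/N}U$ we obtain
$$\|U\|_{\M_{t_j}}\le\|U\|_{\M_{t_{j-1}}}+\|\Delta_{1/N}U\|_{\M_{t_j}}.$$
The last term is unchanged if the integrands defining $U$ are cut off at $t_j$. By Proposition \ref{p.conv} and \eqref{e.GM}, for $N$ large enough,
\begin{equation}\label{e.rec}
m_j(U)\le m_{j-1}(U)+\tfrac14m_j(\phi-\psi),\qquad j=1,\dots,N .
\end{equation}
Since $m_0=0$, it follows that $\sum_j2^{-j}m_j(U)\le\frac12\sum_j2^{-j}m_j(\phi-\psi)$. Thus $\phi\mapsto S(\cdot)\xi+\Lambda\phi$ is a strict contraction on $\mathcal V^p$ for an equivalent metric. This gives existence for $\xi\in L^p$, as well as \eqref{e.stab}.

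Let $X$, $X'$ be mild solutions whose initial values agree on $\Gamma\in\F_0$. Put $\sigma=1\wedge\inf\{t:\|X-X'\|_{\M_t}>k\}$ on $\Gamma$, and $\sigma=0$ elsewhere. Define $U$ as $\Lambda X-\Lambda X'$, but with both integrands multiplied by $\one_{(0,\sigma]}$. Then $U\in\mathcal V^p$ and $U=X-X'$ on $(0,\sigma]$. The proof of \eqref{e.rec} gives $m_j(U)\le m_{j-1}(U)+\frac14m_j(U)$, so $U=0$. Letting $k\to\infty$ we find $X=X'$ on $\Gamma$. For general $\xi$, the solutions with initial values $\one_{\{\|\xi\|\le k\}}\xi$ can therefore be patched together.
\end{proof}

Write $Y=X-S(\cdot)\xi=\Lambda X$, and let $X'$, $Y'$ correspond to $\xi'$. Taking $\phi=0$ and $\phi=X'$ in \eqref{e.stab} and using \eqref{e.Lambda}, we obtain for $0<p<\infty$
\begin{equation}\label{e.xi}
\begin{aligned}
\E\|X\|_\M^p+\E\tn Y^p&\lesssim1+\E\|\xi\|^p,\\
\E\|X-X'\|_\M^p+\E\tn{Y-Y'}^p&\lesssim\E\|\xi-\xi'\|^p .
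\end{aligned}
\end{equation}

\begin{rem}
Splitting $(0,t)$ dyadically towards $t$ gives $\|(t-\cdot)^{-\alpha}\phi\|_{\g(0,t)}\lesssim\|\phi\|_\M$ for $0\le\alpha<\frac12$. So $\mathcal V^p$ embeds into all the spaces $V^p_\alpha$ of \cite{KvN1}, and our solution coincides with the one considered there.
\end{rem}

\section{Continuous dependence on the coefficients}\label{s.dep}

Let data $(A_n,F_n,G_n,\xi_n)$, $n\in\mathbb N\cup\{\infty\}$, be given. We denote the associated objects by $S_n$, $K_n$, $\Lambda_n$, $X_n$, $Y_n$. Throughout this section we assume (D) and the following stability condition.
\begin{enumerate}
\item[(U)] The data satisfy (A), (F) and (G) with $C_A$ and $L$ independent of $n$.
\end{enumerate}
For the operators this is uniform sectoriality. Put $R_n=R(\mu_0,A_n)$. We consider the following conditions, each of which is required for all $x\in E$.
\begin{enumerate}
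\item[(CA)] $R_nx\to Rx$.
\item[(CF)] $\int_0^tR_nF_n(s,x)\,ds\to\int_0^tRF(s,x)\,ds$ in probability for all $t\in[0,1]$.
\item[(CG)] $R_nG_n(\cdot,x)\to RG(\cdot,x)$ in probability in $\g(0,1)$.
\item[(CG$^+$)] $G(\cdot,x)\in\M_0$ almost surely, and $\|G_n(\cdot,x)-G(\cdot,x)\|_\M\to0$ in probability.
\end{enumerate}
The hypotheses (A1), (A2), (F1), (F2), (G1), (G2) of \cite{KvN1} imply (U), (CA), (CF) and (CG). We call the data \emph{autonomous} if $F_n$ and $G_n$ do not depend on $(t,\omega)$. In that case (CG$^+$) just says that $G_n(x)\to G(x)$ in $\g(H,E)$.

\begin{thm}\label{t.main}
Assume {\rm(CA)}, {\rm(CF)} and {\rm(CG)}. Let $0\le p<\infty$, and let $\xi_n\to\xi$ in $L^p(\Omega,\F_0;E)$.
\begin{enumerate}
\item $X_n\to X$ in $L^p(\Omega;\M)$, and hence in $L^p(\Omega;C([0,1];E))$.
\item The sequence $(Y_n)$ is bounded in $L^p(\Omega;\B)$, and $Y_n\to Y$ in $L^p(\Omega;C^\varrho)$ whenever $\ell(h)/\varrho(h)\to0$ as $h\downarrow0$.
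\item If {\rm(CG$^+$)} holds, then $Y_n\to Y$ in $L^p(\Omega;\B)$.
\end{enumerate}
\end{thm}

For autonomous data there is a converse. We write $X_n^x$ and $Y_n^x$ when the initial value is $x\in E$.

\begin{thm}\label{t.converse}
Let the data be autonomous.
\begin{enumerate}
\item We have $X_n^x\to X^x$ and $Y_n^x\to Y^x$ in $L^0(\Omega;C([0,1];E))$ for all $x\in E$ if and only if, for all $x\in E$,
$$R_nx\to Rx,\qquad R_nF_n(x)\to RF(x),\qquad R_nG_n(x)\to RG(x)\ \text{ in }\g(H,E).$$
\item Suppose that these conditions hold. Then $Y_n^x\to Y^x$ in $L^0(\Omega;\B)$ for all $x\in E$ if and only if $G_n(x)\to G(x)$ in $\g(H,E)$ for all $x\in E$.
\end{enumerate}
\end{thm}

Both $X_n^x$ and $Y_n^x$ have to appear in (1), because a bounded linear term can be moved from $A_n$ to $F_n$ without changing $X_n^x$.

We begin with two deterministic facts. By the Trotter--Kato theorem \cite[Theorem 3.6.1]{ABHN}, (CA) holds if and only if $S_n(\cdot)x\to S(\cdot)x$ uniformly on $[0,1]$ for all $x\in E$. In that case $R(\mu,A_n)\to R(\mu,A)$ strongly for all $\mu\ge\mu_0$.

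\begin{lem}\label{l.det}
Assume {\rm(CA)}.
\begin{enumerate}
\item $S_n(\cdot)x\to S(\cdot)x$ in $\M$ for all $x\in E$.
\item For $0<\e<1$ there are uniformly bounded operators $Q_n^\e$ on $C_0$ such that $Q_n^\e\to Q^\e$ strongly and $\|K_nz-Q_n^\e R_nz\|_\infty\lesssim\e^{1/4}\|z\|_{C^{1/4}}$, with a constant independent of $\e$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\mathsf D(A)$ put $x_n=R_n(\mu_0-A)x$. Then $x_n\to x$ and $A_nx_n\to Ax$, so $S_n(\cdot)x_n\to S(\cdot)x$ in $C^1([0,1];E)$. Part (1) follows by density from Lemmas \ref{l.basic}(1) and \ref{l.K}(1). In the same way, $A_nS_n(r)\to AS(r)$ strongly for $r>0$, and hence also $A_n^2S_n(r)\to A^2S(r)$ strongly. Put
$$Q_n^\e z=(\mu_0-A_n)S_n(1)z-\int_\e^1(\mu_0-A_n)A_nS_n(r)\Delta_rz\,dr .$$
These operators are uniformly bounded for fixed $\e$. As $z$ has compact range, they converge strongly by dominated convergence. Finally, $K_nz-Q_n^\e R_nz=-\int_0^\e A_nS_n(r)\Delta_rz\,dr$.
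\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
{\it Step 1} -- We reduce to one bounded initial value. For $p=0$, replace $\xi_n$ by $\one_{\{\|\xi_n-\xi\|\le1,\,\|\xi\|\le k\}}\xi_n$. These variables converge in $L^2$. By Theorem \ref{t.exist} the solutions change only on sets whose probability tends to $\P(\|\xi\|>k)$. So it suffices to consider $p>0$. Then boundedness in $L^p(\Omega;\B)$ is contained in \eqref{e.xi}. Since \eqref{e.xi} is uniform in $n$ and bounded variables are dense in $L^p$, we may assume that $\xi_n=\xi$ is bounded. We may then also assume that $p\ge2$.

For $n\in\mathbb N\cup\{\infty\}$ put
$$f_n=F_n(\cdot,X),\quad\Phi_n=G_n(\cdot,X),\quad Z_n=\I f_n+\Phi_n\cdot W,\quad D_n=K_nZ_n-KZ .$$
Thus $D_n=\Lambda_nX-\Lambda X$. We have $\|f_n\|_\infty+\|\Phi_n\|_\M\lesssim1+\|X\|_\M\in L^p(\Omega)$. Hence $\tn{Z_n}$ and $\tn{D_n}$ are bounded in $L^p(\Omega)$.

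\smallskip
{\it Step 2} -- We show that $\|D_n\|_\infty\to0$ in $L^p(\Omega)$. It is enough to prove the theorem along a subsequence of any given subsequence. We may therefore assume that the limits in (CF) and (CG), and in (CG$^+$) if it is assumed, hold almost surely, simultaneously for all $x\in E_0$ and all rational $t$. The integrals in (CF) are uniformly Lipschitz in $t$, so they converge uniformly.

Fix $\omega$ outside the exceptional set. For every $E_0$-valued step function $\psi$ we then have
\begin{align*}
R_n\I F_n(\cdot,\psi)&\to R\,\I F(\cdot,\psi)&&\text{uniformly},\\
R_nG_n(\cdot,\psi)&\to RG(\cdot,\psi)&&\text{in }\g(0,1).
\end{align*}
By (F) and \eqref{e.GM} this extends to all continuous $\psi\in\mathscr S$. By Lemmas \ref{l.basic}(2) and \ref{l.K}(1), almost every path of $X$ lies in $\mathscr S$. Dominated convergence and (D) now give $R_nZ_n\to RZ$ in $L^p(\Omega;C_0)$. By Lemma \ref{l.det}(2), $Q_n^\e R_nZ_n\to Q^\e RZ$ in $L^p(\Omega;C_0)$, and
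$$\limsup_n\|D_n\|_{L^p(\Omega;C_0)}\lesssim\e^{1/4}\sup_n\|Z_n\|_{L^p(\Omega;C^{1/4})}.$$
Now let $\e\downarrow0$.

\smallskip
{\it Step 3} -- We prove (1) and (2). Step 2 and Lemma \ref{l.basic}(2) give $\|D_n\|_{p,\M}\to0$. We apply \eqref{e.stab} to the $n$th equation with $\phi=X$. By Lemma \ref{l.det}(1) and dominated convergence,
$$\|X_n-X\|_{p,\M}\lesssim\|S_n(\cdot)\xi-S(\cdot)\xi+D_n\|_{p,\M}\to0 .$$
This proves (1). Next,
$$Y_n-Y=(\Lambda_nX_n-\Lambda_nX)+D_n,$$
and the first term tends to $0$ in $L^p(\Omega;\B)$ by \eqref{e.Lambda}. So only $D_n$ remains to be considered. By \eqref{e.levy},
$$\|D_n\|_{C^\varrho}\lesssim\sup_{h\le\delta}\frac{\ell(h)}{\varrho(h)}\,\|D_n\|_\B+\frac{\|D_n\|_\infty}{\varrho(\delta)} .$$
Letting first $n\to\infty$ and then $\delta\downarrow0$, we obtain (2).

\smallskip
{\it Step 4} -- We prove (3). Under (CG$^+$), the approximation by step functions used in Step 2 shows that $\Phi\in\M_0$ almost surely and that $\|\Phi_n-\Phi\|_{p,\M}\to0$. Fix $\mu\ge\mu_0$, and put $J_n=\mu R(\mu,A_n)$ and $V=\Phi\cdot W$. By \eqref{e.KJ},
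\begin{equation}\label{e.split}
K_nZ_n=K_n\big((\Phi_n-J_n\Phi)\cdot W\big)+(J_n\Phi)\cdot W+S_n*(f_n+A_nJ_nV).
\end{equation}
By Lemma \ref{l.K}(3), the last term is bounded in $L^p(\Omega;C^{3/4})$ by a constant $C_\mu$ independent of $n$. Put $\|z\|_{\B,\delta}=\sup_{h\le\delta}h^{-1/2}\|\Delta_hz\|_{\exp}$. Then
$$\|z\|_\B\le\|z\|_{\B,\delta}+4\delta^{-1/2}\|z\|_\infty,\qquad\|z\|_{\B,\delta}\le2\delta^{1/4}\|z\|_{C^{3/4}} .$$
We subtract from \eqref{e.split} the same identity for $n=\infty$. By \eqref{e.M0} and dominated convergence, $\|J_n\Phi-J\Phi\|_{p,\M}\to0$. Theorem \ref{t.integral}, Lemma \ref{l.K}(2) and Step 2 therefore yield
$$\limsup_n\|D_n\|_{L^p(\Omega;\B)}\lesssim\|\Phi-J\Phi\|_{p,\M}+C_\mu\delta^{1/4}.$$
Let $\delta\downarrow0$ and then $\mu\to\infty$. By \eqref{e.M0}, the right-hand side tends to $0$.
\end{proof}

For $n=\infty$, the identity \eqref{e.split} bounds $\|Y-\Phi\cdot W\|_{\B,\delta}$ in $L^p(\Omega)$ by the right-hand side of the last display. Consequently, for every autonomous equation with bounded initial value,
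\begin{equation}\label{e.little}
\lim_{\delta\downarrow0}\E\|Y-G(X)\cdot W\|_{\B,\delta}^2=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.converse}]
In both parts, sufficiency follows from Theorem \ref{t.main}. To prove necessity, fix $x$ and omit it from the notation. By \eqref{e.xi} all moments are bounded uniformly in $n$, so the assumed limits hold in $L^2(\Omega)$.

(1) Subtracting the two limits gives $S_n(\cdot)x\to S(\cdot)x$ uniformly. As $x$ is arbitrary, (CA) holds. We have
$$\|X_n-x\|_{\M_h}\le\|S_n(\cdot)x-x\|_{\M_h}+h^{1/4}[Y_n]_*.$$
Hence, by Lemmas \ref{l.K}(1) and \ref{l.det}(1) and by \eqref{e.xi},
$$\e(h):=h^{1/2}+\sup_{n\le\infty}\|X_n-x\|_{L^2(\Omega;\M_h)}\to0\quad\text{as }h\downarrow0 .$$
Now put $Z_n=\I F_n(X_n)+G_n(X_n)\cdot W$, so that $Y_n=K_nZ_n$. By (D), $\sup_{s\le h}\|Z_n(s)\|$ is $O(h^{1/2})$ in $L^2(\Omega)$. By \eqref{e.KJ}, therefore, $R_nY_n(h)=R_nZ_n(h)+O(h^{3/2})$ in $L^2(\Omega;E)$. Using (F), \eqref{e.GM} and (D) we obtain, uniformly in $n\le\infty$,
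\begin{align*}
h^{-1}\E R_nY_n(h)&=R_nF_n(x)+O(\e(h))&&\text{in }E,\\
h^{-1/2}R_nY_n(h)&=h^{-1/2}\int_0^hR_nG_n(x)\,dW_H+O(\e(h))&&\text{in }L^2(\Omega;E).
\end{align*}
For fixed $h$ the left-hand sides converge, as $n\to\infty$, to their values at $n=\infty$. For $Q\in\g(H,E)$, the integral $\int_0^hQ\,dW_H$ has $L^2$-norm $h^{1/2}\|Q\|_{\g(H,E)}$. It follows that
$$\limsup_n\big(\|R_nF_n(x)-RF(x)\|+\|R_nG_n(x)-RG(x)\|_{\g(H,E)}\big)\lesssim\e(h),$$
and we let $h\downarrow0$.

(2) Put $U_n=(G_n(X_n)-G(X))\cdot W$ and $d_n=\|G_n(x)-G(x)\|_{\g(H,E)}$. For $0<h\le t\le\delta$, (D) and \eqref{e.GM} give
$$h^{-1/2}\|\Delta_hU_n(t)\|_{L^2(\Omega;E)}\ge d_n-C\e(\delta).$$
Taking $L^2$-norms over $t\in(h,\delta)$, we find
$$(\delta-h)^{1/2}(d_n-C\e(\delta))\le(\E\|U_n\|_{\B,h}^2)^{1/2}.$$
Keep $n$ fixed, let $h\downarrow0$, and apply \eqref{e.little} to the $n$th equation and to the limit equation. This gives
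$$d_n\le C\e(\delta)+\delta^{-1/2}\|Y_n-Y\|_{L^2(\Omega;\B)} .$$
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that $d_n\to0$.
\end{proof}

\section{Applications}\label{s.app}

\subsection{Parabolic SPDEs}

We take $E=L^r(\OO)$ and $H=\ell^2$, so that (D) holds. The operator $-\mathcal A_n$ is realized on $L^2(\OO)$ through the form
$$\mathfrak a_n[u,v]=\int_\OO\mathbf a_n\nabla u\cdot\nabla v-(\mathbf b_n\cdot\nabla u)v\,dx,\qquad u,v\in H_0^1(\OO).$$
We say that $\mathbf a_n$ \emph{$G$-converges} to $\mathbf a$ if, for every $v\in H^{-1}(\OO)$, the solutions $w_n\in H_0^1(\OO)$ of $-\operatorname{div}(\mathbf a_n\nabla w_n)=v$ converge weakly to the solution $w$ of $-\operatorname{div}(\mathbf a\nabla w)=v$. This is the convergence that occurs in homogenization \cite{JKO}. Almost everywhere convergence is a special case, because $\kappa\|\nabla(w_n-w)\|_2\le\|(\mathbf a_n-\mathbf a)\nabla w\|_2$.

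\begin{lem}\label{l.opA}
Assume {\rm(i)} of Theorem \ref{t.spde}. The realizations $A_n$ of $\mathcal A_n$ on $L^r(\OO)$ satisfy {\rm(A)} uniformly in $n$, and {\rm(CA)} holds on $L^r(\OO)$ if and only if it holds on $L^2(\OO)$. This is the case if $\mathbf a_n$ $G$-converges to $\mathbf a$ and $\mathbf b_n\to\mathbf b$ almost everywhere.
\end{lem}

\begin{proof}
By \cite{Dan} and \cite[Chapter 6]{Ouh}, $S_n(t)$ has a kernel $k_n$ satisfying
$$|k_n(t,x,y)|+t|\partial_tk_n(t,x,y)|\le ct^{-d/2}\exp\big(-|x-y|^2/(ct)\big),\qquad0<t\le2,$$
where $c$ depends only on $d$, $\kappa$ and $C$. Here the bound for the derivative comes from the extension of the Gaussian bound to a complex sector, which is uniform because the forms are uniformly sectorial. Young's inequality gives (A). For bounded $v$ the functions $R_nv$ are uniformly bounded, so their convergence in $L^r$ is equivalent to convergence in measure, whatever the value of $r<\infty$. By density, this proves the second assertion.

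Finally, let $v\in L^2(\OO)$ and let $\mu$ be large. The functions $w_n=R(\mu,A_n)v$ are bounded in $H_0^1(\OO)$. Along a subsequence they converge to some $w$, weakly in $H_0^1(\OO)$ and strongly in $L^2(\OO)$. Then
$$-\operatorname{div}(\mathbf a_n\nabla w_n)=v-\mu w_n+\mathbf b_n\cdot\nabla w_n\to v-\mu w+\mathbf b\cdot\nabla w$$
weakly in $L^2(\OO)$, and hence strongly in $H^{-1}(\OO)$. By $G$-convergence and uniform ellipticity, the limit equals $-\operatorname{div}(\mathbf a\nabla w)$. Thus $w=R(\mu,A)v$, and the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.spde}]
Put $F_n(u)=f_n\circ u$ and $G_n(u)h=[g_n\circ u,h]_{\ell^2}$. For any Hilbert space $\mathscr H$ and $1\le r<\infty$, the space $\g(\mathscr H,L^r(\OO))$ is canonically isomorphic to $L^r(\OO;\mathscr H)$, with constants depending only on $r$ \cite[Section 9.3]{HNVW}. Hence
$$\|G_n(\phi)-G_n(\psi)\|_{\g(I)}\lesssim\Big\|\Big(\int_I|\phi(t)-\psi(t)|^2dt\Big)^{1/2}\Big\|_{L^r(\OO)}\lesssim\|\phi-\psi\|_{\g(I)} .$$
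Together with (ii) and Lemma \ref{l.opA}, this gives (U).

If (a) holds, then by dominated convergence $F_n(u)\to F(u)$ in $E$ and $G_n(u)\to G(u)$ in $\g(H,E)$ for all $u\in E$. So (c) follows from Theorem \ref{t.main}. Clearly (c) implies (b). If (b) holds, Theorem \ref{t.converse}(1) gives the resolvent convergence. Applied to the constant function with value $s\in\R$, it also gives
$$f_n(s)R_n\one\to f(s)R\one,\qquad g_n(s)\otimes R_n\one\to g(s)\otimes R\one .$$
Since $R_n\one\to R\one\ne0$, we conclude that $f_n(s)\to f(s)$ and $g_n(s)\to g(s)$. The final assertion is contained in Lemma \ref{l.opA}.
\end{proof}

\subsection{Sharpness of the results}\label{ss.sharp}

Since $X_n(0)=\xi_n$, the exponent $p$ in Theorem \ref{t.main}(1) cannot be raised. The following examples concern the other features of the results. In the first three, $H=\R$, $F_n=0$, $\xi_n=0$ and $G=0$, and $W$ is a real Brownian motion.

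\smallskip
(1) Let $E=\R$, $A_n=0$ and $G_n=1/n$. Then $Y_n=W/n$. So $\B$ cannot be replaced by a space that fails to contain the Brownian paths. By L\'evy's theorem this excludes $C^\varrho$ whenever $\varrho=o(\ell)$, and in particular $C^{1/2}$.

\smallskip
(2) Let $E=\R$, $A_n=0$ and $G_n(t,x)=\one_{(0,1/n)}(t)$. All hypotheses of \cite{KvN1} hold. However, $Y_n=W(\cdot\wedge1/n)$ satisfies $\|Y_n\|_{C^\ell}\ge\sqrt2$ almost surely. So $\varrho=\ell$ is not allowed in Theorem \ref{t.main}(2), and (CG$^+$) cannot be omitted from part (3).

\smallskip
(3) Let $A_n$ be the Dirichlet Laplacian on $E=L^2(0,\pi)$, and let $G_n(x)=\sin(n\,\cdot)$. Then $RG_n\to0$, but $G_n\not\to0$. By Theorems \ref{t.main} and \ref{t.converse}, $Y_n\to0$ in $C^\varrho$ whenever $\ell=o(\varrho)$, but not in $\B$. Thus the two conditions in Theorem \ref{t.converse} are distinct.

\smallskip
(4) In Theorem \ref{t.spde} let $\OO=(0,1)$, $\mathbf a_n=1+3\cdot\one_{(0,1/n)}$, $\mathbf a=1$ and $\xi_n=\one$, and let $\mathbf b_n$, $f_n$, $g_n$ vanish. Then (a) holds. For fixed $n$, comparison with the half-line problem for a constant coefficient shows that $u_n(t,\sqrt t)\to\operatorname{erf}(1/4)$ and $u(t,\sqrt t)\to\operatorname{erf}(1/2)$ as $t\downarrow0$. Hence $\sup_t\|u_n(t)-u(t)\|_\infty$ does not tend to $0$, and the theorem fails for $r=\infty$.

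\end{document}
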